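\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\newtheorem{claim}[thm]{Claim}

\title{Covering hypergraphs of given independence number\\ with few monochromatic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\H{o}nig's theorem says that a $2$-edge-colored graph with independence number $\alpha$ can be covered by $\alpha$ monochromatic components. We prove that the same holds for $k$-edge-colored $r$-uniform hypergraphs whenever $k\le 2r-O(\log r)$, and that it fails for $k\ge 2r-1$. More generally, we show that the number of components needed in the worst case is $(1+o(1))\max\{1,k/(2r)\}\alpha$, uniformly in $k$, as $r$ and $\alpha/r$ tend to infinity. This gives an asymptotic answer to the hypergraph version of Ryser's problem, introduced by Fujita, Furuya, Gy\'arf\'as, and T\'oth. We also prove that Ryser's conjecture, which was recently disproved, is true in every uniformity for half-integral matchings.
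\end{abstract}

\section{Introduction}

The \emph{cover number} $\tau(G)$ of a hypergraph $G$ is the least number of vertices meeting all of its edges, and the \emph{matching number} $\nu(G)$ is the largest number of pairwise disjoint edges. If $G$ is $k$-uniform, then the vertices of a maximal matching form a cover, so $\tau(G)\le k\nu(G)$. Call $G$ \emph{$k$-partite} if its vertices are split into parts $V_1,\ldots,V_k$ and each edge has exactly one vertex in each part. Ryser predicted that this structure always gives a saving.

\begin{conj}[Ryser, see \cite{Henderson}]\label{conj:ryser}
For $k\ge2$, every $k$-partite hypergraph $G$ satisfies $\tau(G)\le (k-1)\nu(G)$.
\end{conj}

The case $k=2$ is K\H{o}nig's theorem, and the case $k=3$ is a theorem of Aharoni~\cite{Aharoni}. For $k=4,5$, Haxell and Scott~\cite{HS} obtained the factor $k-\varepsilon$ for some $\varepsilon>0$. Two recent preprints~\cite{OAI1,OAI2} disprove the conjecture: for infinitely many $k$, they construct $k$-partite hypergraphs with $\nu=1$ and $\tau=k$. Fractional matchings behave very differently. Lov\'asz~\cite{LovaszPartite} proved that every $k$-partite hypergraph satisfies $\tau\le \frac k2\nu^*$, where $\nu^*$ is the fractional matching number, and Aharoni, Holzman, and Krivelevich~\cite{AHK} showed that the factor $k/2$ is optimal.

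Gy\'arf\'as~\cite{Gyarfas} restated Conjecture~\ref{conj:ryser} in terms of colorings: a $k$-edge-colored graph with independence number $\alpha$ should be covered by $(k-1)\alpha$ monochromatic components. In this form the problem extends to hypergraphs. A \emph{monochromatic component} of an edge-colored hypergraph $H$ is a connected component of the hypergraph on $V(H)$ formed by the edges of one color; it may consist of a single vertex. For complete hypergraphs the answer is known.

\begin{thm}[Kir\'aly \cite{Kiraly}]\label{thm:kiraly}
Let $r\ge3$. The vertices of a $k$-edge-colored complete $r$-uniform hypergraph can be covered by $\lceil k/r\rceil$ monochromatic components, and some colorings require this many.
\end{thm}

The corresponding problem for complete $r$-partite hypergraphs was studied by Gy\'arf\'as and Kir\'aly~\cite{GK} and finished by Hawranick and Luo~\cite{HL}. If $k\ge r\ge3$ and each color appears at each vertex, then the answer is $k-r+1$. The survey~\cite{survey} describes many related problems.

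\subsection{Independence number and new results}

A set of vertices of $H$ is \emph{independent} if it contains no edge, and $\alpha(H)$ is the largest size of such a set. Fujita, Furuya, Gy\'arf\'as, and T\'oth~\cite{FFGT1,FFGT2} introduced a common generalization of the problems of Ryser and Kir\'aly. For $r\ge 2$ and $\alpha\ge r-1$, let $c(r,\alpha,k)$ be the least number of monochromatic components that suffices to cover every $k$-edge-colored $r$-uniform hypergraph $H$ with $\alpha(H)=\alpha$ and at least one edge. Conjecture~\ref{conj:ryser} asserts that $c(2,\alpha,k)\le(k-1)\alpha$, and Theorem~\ref{thm:kiraly} determines $c(r,r-1,k)$. They settled the case of two colors and two cases with $\alpha=r$.

\begin{thm}[Fujita, Furuya, Gy\'arf\'as, T\'oth \cite{FFGT1,FFGT2}]\label{thm:ffgt}
For $r\ge 2$, we have $c(r,\alpha,2)=\alpha-r+2$ and $c(r,r,r)=2$. For $r\ge3$, we have $c(r,r,r+1)=3$.
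\end{thm}

There is an easy general bound. Take a maximal set $I$ having at most $r-1$ vertices in each monochromatic component; it is independent. The components with exactly $r-1$ vertices of $I$ cover $V(H)-I$. If they contain $m$ vertices of $I$ in total, then there are at most $km/(r-1)$ of them. Covering the rest of $I$ one vertex at a time gives
\begin{equation}\label{eq:easy}
c(r,\alpha,k)\le\max\Big\{1,\frac{k}{r-1}\Big\}\,\alpha .
\end{equation}
For graphs this is the bound $\tau\le k\nu$, which by~\cite{OAI1,OAI2} cannot be improved in general. Our main result shows that for every $r\ge3$ and large $k$ it can be improved by a constant factor, and it finds the correct factor when $r$ is large.

\begin{thm}\label{main}
There is an absolute constant $C$ such that for all $r,k\ge2$ and $\alpha\ge r-1$,
\[
\max\Big\{1,\frac{k}{2r-2}\Big\}\,(\alpha-2r+2)\ \le\ c(r,\alpha,k)\ \le\ \Big(1+\frac{C\ln r}{r}\Big)\max\Big\{1,\frac{k}{2r}\Big\}\,\alpha .
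\]
Moreover, $c(r,\alpha,k)\le\big(1+\frac{k+1}{2r-3}\big)\alpha$.
\end{thm}

We also determine, up to a logarithmic term, the uniformities in which K\H{o}nig's theorem holds with $k$ colors.

\begin{thm}\label{konig}
Let $r,k\ge2$ and $h=k/2+6\ln k+10$. If $r\ge h$, then $c(r,\alpha,k)\le\alpha-r+h\le\alpha$ for all $\alpha\ge r-1$. If $r\le (k+1)/2$, then $c(r,\alpha,k)>\alpha$ for all sufficiently large $\alpha$.
\end{thm}

Behind both theorems is an integral counterpart of the bound of Lov\'asz. Let $\nu_s(G)$ be the largest length of a sequence of edges of $G$, with repetitions allowed, in which each vertex appears at most $s$ times (compare~\cite{HS}). Thus $\nu_1=\nu$, and $\nu_s/s$ is the largest size of a fractional matching whose weights are multiples of $1/s$. A maximal sequence shows that $\tau\le k\nu_s/s$.

\begin{thm}\label{integral}
For all $k\ge2$ and $s\ge1$, every $k$-partite hypergraph $G$ satisfies
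\[\tau(G)\le\frac{k+1}{2s-1}\,\nu_s(G).\]
In particular, $\tau(G)\le\nu_s(G)$ if $s\ge k/2+1$. For each $s<k/2$, some $k$-partite hypergraph has $\tau>\nu_s$.
\end{thm}

A consequence is that Ryser's bound becomes true as soon as edges may receive weight $1/2$.

\begin{cor}\label{half}
For all $k\ge2$ and $s\ge2$, every $k$-partite hypergraph $G$ satisfies $\tau(G)\le(k-1)\,\nu_s(G)/s$.
\end{cor}

Our method gives no improvement for $s=1$, and it does not decide Conjecture~\ref{conj:ryser} for $k=4,5$. Theorem~\ref{integral} also leaves one value of $s$ open for each $k$. The theorems of K\H{o}nig and Aharoni give a positive answer to the following question for $k\le3$.

\begin{quest}
Does every $k$-partite hypergraph $G$ satisfy $\tau(G)\le\nu_{\lceil k/2\rceil}(G)$?
\end{quest}

We prove Theorem~\ref{integral} by choosing edges one at a time, following a schedule which prescribes the earlier vertices that each new edge must avoid. Theorems~\ref{main} and~\ref{konig} require the chosen edges to be distinct. For this we split the hypergraph into a part whose cover number is stable under deleting edges, where the schedule still works, and a part of small maximum degree, where we choose edges at random.

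\medskip
{\bf Notation.} All hypergraphs are finite. We write $H$ for an edge-colored $r$-uniform hypergraph and $G$ for a $k$-partite hypergraph. We allow $G$ to have parallel edges, regard these as distinct, and identify $G$ with its family of edges. For $e\in G$, let $e(i)$ be the vertex of $e$ in $V_i$. Let $\mu_s(G)$ be the largest size of a subfamily of $G$ with maximum degree at most $s$; unlike in $\nu_s$, no edge may be repeated. Let $MG$ be the union of $M$ vertex-disjoint copies of $G$. It is $k$-partite, and passing from $G$ to $MG$ multiplies each of $\tau$, $\nu_s$, and $\mu_s$ by $M$.

\section{Proof of Theorem~\ref{integral}}\label{sec:integral}

\subsection{The upper bound}

If $k=2$, then $\nu_s\ge s\nu=s\tau$ by K\H{o}nig's theorem, so we assume $k\ge3$.

Consider a sequence of vectors $\vec a_1,\ldots,\vec a_N\in[s]^k$, whose entries we call \emph{labels}. The \emph{cost} of $\vec a_t$ is the number of pairs $(u,i)$ with $u<t$ and $\vec a_u(i)=\vec a_t(i)$. The sequence is an \emph{$(s,\beta)$-schedule} of length $N$ if every cost is less than $\beta$. Any initial segment of an $(s,\beta)$-schedule is again one.

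\begin{claim}\label{follow}
Suppose that an $(s,\beta)$-schedule of length $N$ exists. If $\tau(G)\ge\beta$, then $\nu_s(G)\ge N$. If $\tau(G-F)\ge\beta$ for every $F\subseteq G$ with $|F|<N$, then $\mu_s(G)\ge N$.
\end{claim}

\begin{proof}
Having chosen edges $e_1,\ldots,e_{t-1}$, let
\[X_t=\{e_u(i): u<t,\ i\in[k],\ \vec a_u(i)=\vec a_t(i)\}.\]
Since $|X_t|<\beta$, we can choose an edge $e_t$ disjoint from $X_t$. Under the second hypothesis, we can choose it in $G-\{e_1,\ldots,e_{t-1}\}$. If $u<t$ and $e_u(i)=e_t(i)$, then $\vec a_u(i)\ne\vec a_t(i)$ by the choice of $e_t$. Thus the times at which a given vertex of $V_i$ is used have different labels in coordinate $i$, and there are at most $s$ of them.
\end{proof}

Our schedule uses two consecutive labels at a time and passes gradually from the older label to the newer one. At stage $j$, the newer label occupies $j$ of the $k$ coordinates. The numbers $p_j$ and $q_j$ below will record, up to scaling, how often the two labels have been used by the end of this stage, and $d_j$ will be its length.

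Let $\theta_j=j/k$ and $w_j=(1-\theta_j)^2+\theta_j^2$. Set $(p_0,q_0)=(1,0)$, and for $j\in[k]$ define
\[
d_j=\frac{p_{j-1}-q_{j-1}}{k\,w_j},\qquad p_j=p_{j-1}+(1-\theta_j)d_j,\qquad q_j=q_{j-1}+\theta_jd_j .
\]
All these numbers are rational. Let $\lambda=d_1+\cdots+d_k$. Figure~\ref{fig:k=4} shows the case $k=4$.

\begin{claim}\label{polygon}
We have $d_j\ge0$ for all $j\in[k]$, and
\begin{equation}\label{eq:tight}
(1-\theta_j)p_j+\theta_jq_j=1\qquad\text{for }0\le j\le k.
\end{equation}
In particular $q_k=1$. Moreover, $\lambda\ge 2k/(k+1)$.
\end{claim}

\begin{proof}
Write $g_j=p_j-q_j$. We prove by induction that \eqref{eq:tight} holds and that $p_j\ge1\ge q_j$. Both are clear for $j=0$. Suppose they hold for $j-1$. Then $d_j\ge0$, so $p_j\ge1$. Since $\theta_j=\theta_{j-1}+1/k$,
\begin{equation}\label{eq:start}
(1-\theta_j)p_{j-1}+\theta_jq_{j-1}=1-g_{j-1}/k .
\end{equation}
Adding $w_jd_j=g_{j-1}/k$ gives \eqref{eq:tight}. As $p_j\ge1$ and $\theta_j>0$, it follows that $q_j\le1$.

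Taking $j=k$ in \eqref{eq:tight} gives $q_k=1$. Since $d_1+\cdots+d_j=p_j+q_j-1$, we get $\lambda=p_k\ge1$. By \eqref{eq:start},
\begin{equation}\label{eq:energy}
(p_j^2+q_j^2)-(p_{j-1}^2+q_{j-1}^2)=2d_j\Big(1-\frac{g_{j-1}}k\Big)+w_jd_j^2=d_j\Big(2-\frac{g_{j-1}}k\Big).
\end{equation}
The right side is at most $2d_j$. Summing over the first $j$ stages yields $p_j^2+q_j^2-1\le2(p_j+q_j-1)$, that is, $(p_j-1)^2+(1-q_j)^2\le1$. Hence $g_j=(p_j-1)+(1-q_j)\le\sqrt2$ for every $j$. Summing \eqref{eq:energy} over all stages now gives $\lambda^2\ge\lambda(2-\sqrt2/k)$. Therefore $\lambda\ge2-\sqrt2/k\ge 2-2/(k+1)$, where the last step uses $k\ge3$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tabular}{l||c|cccc}
$j$&$0$&$1$&$2$&$3$&$4$\\\hline\hline
$d_j$& &$0.4$&$0.6$&$0.48$&$0.24$\\
$p_j$&$1$&$1.3$&$1.6$&$1.72$&$1.72$\\
$q_j$&$0$&$0.1$&$0.4$&$0.76$&$1$
\end{tabular}
\caption{Exact values for $k=4$, where $\lambda=1.72$.}\label{fig:k=4}
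\end{figure}

Fix a positive integer $D=D(k)$ such that each $Dd_j$ is an integer divisible by $k$.

\begin{claim}\label{schedule}
Let $s\ge1$ and let $\beta$ be a positive multiple of $kD$. There is an $(s,\beta)$-schedule of length
\[\big(1+(s-1)\lambda\big)\frac{\beta}{k}\ \ge\ \frac{2s-1}{k+1}\,\beta .\]
\end{claim}

\begin{proof}
Let $b=\beta/k$. Begin with $b$ copies of $(1,\ldots,1)$. Each has cost at most $k(b-1)<\beta$. We then add $s-1$ phases. At the start of phase $\ell$, label $\ell$ will have been used exactly $b$ times in each coordinate, and no larger label will have been used.

Phase $\ell$ consists of stages $1,\ldots,k$. For stage $j$, take the vector whose first $j$ entries are $\ell+1$ and whose other entries are $\ell$, and append each of its $k$ cyclic shifts $d_jb/k$ times. (For $j=k$ the shifts coincide, and we append $d_kb$ copies in all.) In each coordinate, the stage uses label $\ell$ exactly $(1-\theta_j)d_jb$ times and label $\ell+1$ exactly $\theta_jd_jb$ times. So by the end of stage $j$ these labels have been used $p_jb$ and $q_jb$ times in each coordinate. By \eqref{eq:tight}, a vector in this stage has cost at most
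\[(k-j)(p_jb-1)+j(q_jb-1)=kb-k<\beta .\]
Since $q_k=1$, the phase ends with label $\ell+1$ used exactly $b$ times in each coordinate, as the next phase requires. Each phase has length $\lambda b$, and the stated inequality follows from Claim~\ref{polygon}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{integral}]
We may assume $\tau(G)>0$. Let $M=kD$, and apply Claims~\ref{follow} and~\ref{schedule} to $MG$ with $\beta=M\tau(G)$. After dividing by $M$ we obtain
\begin{equation}\label{eq:lambda}
\nu_s(G)\ \ge\ \frac{1+(s-1)\lambda}{k}\,\tau(G)\ \ge\ \frac{2s-1}{k+1}\,\tau(G).
\end{equation}
For $s\ge k/2+1$ the last factor is at least $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{half}]
For $k\le3$, the theorems of K\H{o}nig and Aharoni give $\tau\le(k-1)\nu\le(k-1)\nu_s/s$. The inequality $\frac{k+1}{2s-1}\le\frac{k-1}{s}$ is equivalent to $(s-1)(k-3)\ge2$, so the upper bound just proved handles every other case except $(k,s)=(4,2)$. In that case $\lambda=1.72$, and \eqref{eq:lambda} gives $\nu_2\ge0.68\,\tau\ge\frac23\tau$.
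\end{proof}

\subsection{The lower bound}

We use a weight construction of the type that shows the sharpness of the bound of Lov\'asz~\cite{AHK}. For $k,r\ge2$ and $n\ge1$, let $G_n$ be the following $k$-partite hypergraph. Each part has one vertex of each weight $1,\ldots,n$, together with $kn+r$ vertices of weight $0$. The edges are the sets with one vertex in each part and total weight at least $kn/2$. The value of $r$ matters only in Section~\ref{sec:main}.

\begin{claim}\label{example}
We have $\tau(G_n)>kn/2$, and $\nu_s(G_n)\le s(n+1)$ for every $s\ge1$.
\end{claim}

\begin{proof}
Let $T$ be a set of at most $kn/2$ vertices. Each $V_i-T$ is nonempty, and its heaviest vertex has weight at least $n-|T\cap V_i|$. These $k$ vertices have total weight at least $kn-|T|\ge kn/2$, so they form an edge disjoint from $T$.

The vertices of $G_n$ have total weight $kn(n+1)/2$. If $N$ edges use each vertex at most $s$ times, then $N\cdot kn/2\le s\cdot kn(n+1)/2$.
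\end{proof}

If $s<k/2$, then $\tau(G_n)>\nu_s(G_n)$ for large $n$. This completes the proof of Theorem~\ref{integral}.

\section{Proofs of Theorems~\ref{main} and~\ref{konig}}\label{sec:main}

Let $H$ be a $k$-edge-colored $r$-uniform hypergraph. We use the standard dual hypergraph $G_H$ (see~\cite{survey}). Its part $V_i$ is the set of components of color $i$. Each $v\in V(H)$ gives one edge of $G_H$, consisting of the $k$ components that contain $v$. Thus $\tau(G_H)$ is the least number of monochromatic components covering $V(H)$. The $r$ vertices of an edge of $H$ lie in a common component, so a subfamily of $G_H$ with maximum degree at most $r-1$ corresponds to an independent set. Hence
\begin{equation}\label{eq:dual}
\mu_{r-1}(G_H)\le\alpha(H).
\end{equation}
It therefore suffices to bound $\tau$ in terms of $\mu_{r-1}$.

\subsection{Choosing distinct edges}

In this subsection $k\ge3$, and $s$ and $K$ are positive integers. Put $\rho=(k+1)/(2s-1)$. We first treat hypergraphs whose cover number drops slowly when edges are deleted.

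\begin{claim}\label{robust}
Let $t\ge0$, and suppose $G$ is $k$-partite with $\tau(G-F)\ge t-|F|/K$ for every $F\subseteq G$. Then $t\le(\rho+1/K)\,\mu_s(G)$.
\end{claim}

\begin{proof}
We may assume $t>0$. Let $M$ be large. Summing the hypothesis over the copies of $G$ gives $\tau(MG-F)\ge Mt-|F|/K$ for every $F\subseteq MG$. Let $\beta$ be the largest multiple of $kD$ with $\beta+\beta/(\rho K)\le Mt$, and let $N=\lfloor\beta/\rho\rfloor$. By Claim~\ref{schedule}, there is an $(s,\beta)$-schedule of length $N$. If $|F|<N$, then $\tau(MG-F)\ge Mt-\beta/(\rho K)\ge\beta$. So Claim~\ref{follow} gives
\[M\mu_s(G)=\mu_s(MG)\ge N\ge\frac{Mt}{\rho+1/K}-\frac{kD}{\rho}-1 .\]
Divide by $M$ and let $M\to\infty$.
\end{proof}

Next we treat hypergraphs of small maximum degree. We use the Lov\'asz Local Lemma~\cite{EL,AS} in the following form. Suppose that each event in a finite collection has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $\mathrm{e}p(d+1)\le1$, then with positive probability none of the events occurs. The harmonic sum in the next proof comes from the classical analysis of the greedy cover~\cite{LovaszRatio}.

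\begin{claim}\label{sparse}
Suppose $k\le K^2$ and let $\ell=\lfloor6+6\ln K\rfloor$. If $F$ is a $k$-uniform hypergraph with maximum degree at most $K$, then $\tau(F)\le\mu_\ell(F)$.
\end{claim}

\begin{proof}
While edges remain, choose a vertex of largest remaining degree and remove the edges containing it. Let $S_1,\ldots,S_J$ be the sets of edges removed, in order. They partition $F$, and each has size at most $K$. The chosen vertices cover $F$, so $J\ge\tau(F)$. Select one edge from each $S_j$, uniformly and independently. It suffices to show that, with positive probability, no vertex lies in $\ell+1$ selected edges.

Fix a vertex $v$ of positive degree, and let $x_j$ be the number of edges of $S_j$ containing $v$. Just before step $j$ the degree of $v$ is $x_j+\cdots+x_J$, so this sum is at most $|S_j|$. The expected number $m$ of selected edges containing $v$ therefore satisfies
\[m=\sum_{j}\frac{x_j}{|S_j|}\le\sum_{j:\,x_j>0}\frac{x_j}{x_j+\cdots+x_J}\le1+\frac12+\cdots+\frac1K\le1+\ln K.\]
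Let $L=\ell+1\ge6(1+\ln K)$, and let $B_v$ be the event that $v$ lies in at least $L$ selected edges. A union bound over the $L$-subsets of $[J]$ gives
\[\Pr(B_v)\le\frac{m^L}{L!}\le\Big(\frac{\mathrm{e}m}{L}\Big)^L\le2^{-L}\le\frac1{64K^4},\]
where we used $\mathrm{e}/6<1/2$ and $6\ln2>4$.

The event $B_v$ depends only on the selections from the at most $K$ sets $S_j$ with $x_j>0$. The edges in these sets contain at most $kK^2\le K^4$ vertices, including $v$. For every other vertex $u$, the event $B_u$ depends only on the remaining selections. So the Local Lemma applies with $p=1/(64K^4)$ and $d+1=K^4$.
\end{proof}

Every $k$-partite hypergraph splits into two parts of these kinds.

\begin{claim}\label{split}
Suppose $k\le K^2$ and let $\ell=\lfloor6+6\ln K\rfloor$. Every $k$-partite hypergraph $G$ satisfies
\[\tau(G)\le\max\Big\{1,\ \frac{k+1}{2s-1}+\frac1K\Big\}\,\mu_{s+\ell}(G).\]
\end{claim}

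\begin{proof}
For a set of vertices $T$, let $U(T)$ be the family of edges disjoint from $T$. Choose $T$ to minimize $|T|+|U(T)|/K$, and put $F=U(T)$ and $G'=G-F$. Then $\tau(G)\le|T|+\tau(F)$.

If some vertex lay in more than $K$ edges of $F$, then adding it to $T$ would decrease the minimized quantity. So $F$ has maximum degree at most $K$, and Claim~\ref{sparse} gives $\tau(F)\le\mu_\ell(F)$.

Now let $F'\subseteq G'$, and let $T'$ be a cover of $G'-F'$. Then $U(T')\subseteq F\cup F'$, so the choice of $T$ gives
\[|T'|+\frac{|F|+|F'|}K\ge|T|+\frac{|F|}K .\]
Thus $\tau(G'-F')\ge|T|-|F'|/K$, and Claim~\ref{robust} gives $|T|\le(\rho+1/K)\mu_s(G')$.

Finally, $G'$ and $F$ have no edge in common, so $\mu_s(G')+\mu_\ell(F)\le\mu_{s+\ell}(G)$. The claim follows by adding the bounds on $|T|$ and $\tau(F)$.
\end{proof}

\subsection{The upper bounds}

Let $H$ be a $k$-edge-colored $r$-uniform hypergraph with $\alpha(H)=\alpha$ and at least one edge. Write $G=G_H$ and $\tau=\tau(G)$. If $k=2$, then $\tau\le\alpha-r+2$ by Theorem~\ref{thm:ffgt}, and all the upper bounds hold. So assume $k\ge3$.

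\begin{proof}[Proof of the upper bound in Theorem~\ref{konig}]
Apply Claim~\ref{split} with $K=k$ and $s=\lceil k/2\rceil+2$. Since $k\ge3$,
\[\frac{k+1}{2s-1}+\frac1k\le\frac{k+1}{k+3}+\frac1k\le1 .\]
Hence $G$ has a subfamily of exactly $\tau$ edges with maximum degree at most $\Delta:=s+\lfloor6+6\ln k\rfloor$. Note that $\Delta\le h-1\le r-1$.

Because $H$ has an edge, some vertex of $G$ lies in $r$ edges. Covering the other edges one at a time shows that $G$ has at least $\tau+r-1$ edges. We can therefore add $r-1-\Delta$ further edges to our subfamily, and its maximum degree is then at most $r-1$. By \eqref{eq:dual}, $\alpha\ge\tau+r-1-\Delta\ge\tau+r-h$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{main}]
Deleting an edge lowers the cover number by at most one. So Claim~\ref{robust} applies to $G$ with $t=\tau$, $K=1$, and $s=r-1$. Together with \eqref{eq:dual}, it gives
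\begin{equation}\label{eq:explicit}
\tau\le\Big(1+\frac{k+1}{2r-3}\Big)\alpha ,
\end{equation}
which is the last assertion of the theorem.

The factor in \eqref{eq:explicit} is $O(\max\{1,k/(2r)\})$. By increasing $C$, we may therefore assume that $r$ is large. If $k>r^2$, then this factor is $(1+O(1/r))\,k/(2r)$, and we are done. If $k\le r^2$, apply Claim~\ref{split} with $K=r$ and $s=r-1-\lfloor6+6\ln r\rfloor$, which is positive for large $r$. Then $s+\ell=r-1$, and
\[\frac{k+1}{2s-1}+\frac1r=\Big(1+O\Big(\frac{\ln r}r\Big)\Big)\frac{k}{2r}+O\Big(\frac1r\Big),\]
with absolute implied constants. The required bound follows from \eqref{eq:dual}.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main} and~\ref{konig}]
A single edge together with $\alpha-r+1$ isolated vertices shows that $c(r,\alpha,k)\ge\alpha-r+2\ge\alpha-2r+2$. It remains to prove
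\begin{equation}\label{eq:lower}
c(r,\alpha,k)\ge\frac{k}{2r-2}\,(\alpha-2r+2).
\end{equation}
We may assume $\alpha\ge2r-2$. Let $n=\lfloor\alpha/(r-1)\rfloor-1\ge1$, and take $G_n$ from Claim~\ref{example}. Define an $r$-uniform hypergraph $H$ whose vertices are the edges of $G_n$. A set of $r$ edges of $G_n$ forms an edge of $H$ if they have a common vertex, and its color is the least $i$ for which they have a common vertex in $V_i$. The vertices of weight $n$ in $V_1,\ldots,V_{k-1}$ form an edge of $G_n$ with each vertex of $V_k$, and $|V_k|\ge r$, so $H$ has at least one edge.

Two intersecting edges of $H$ of color $i$ determine the same vertex of $V_i$. Thus every monochromatic component of $H$ consists of edges of $G_n$ through one vertex. Covering $V(H)$ therefore requires at least $\tau(G_n)>kn/2$ components.

The independent sets of $H$ are the subfamilies of $G_n$ with maximum degree at most $r-1$. Hence $\alpha(H)\le\nu_{r-1}(G_n)\le(r-1)(n+1)\le\alpha$. Add isolated vertices until the independence number equals $\alpha$; this does not decrease the number of components needed. Since $n\ge\alpha/(r-1)-2$, we obtain \eqref{eq:lower}.

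Finally, if $r\le(k+1)/2$, then $k/(2r-2)>1$, and \eqref{eq:lower} gives $c(r,\alpha,k)>\alpha$ for all sufficiently large $\alpha$.
\end{proof}

\end{document}
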